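\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\title{A parametrized analogue of the dimension conjecture for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear relations of bounded weight among the \emph{values} of Igarashi's parametrized multiple series at almost every rational parameter. Among the rational numbers $\alpha\in(0,1]$ of denominator at most $H$, the number of exceptions is bounded by a power of $\log H$. For every other $\alpha$, the real numbers $Z(\bk;\alpha)$ satisfy only the linear part of Kawashima's relation, even when multiple zeta values are allowed as coefficients. This gives the exact dimension in each weight and shows that different weights are independent. For the series with two distinct parameters, we prove in the same sense that duality is the only linear relation in a given weight. No transcendence conjecture is assumed.
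\end{abstract}

\noindent\textbf{Keywords}: Parametrized multiple series; Multiple zeta value; Kawashima's relation; Linear independence

\section{Introduction}
An index $\bk=(k_1,\ldots,k_n)$ of positive integers is \emph{admissible} if $k_n\ge2$, and its \emph{weight} is $k_1+\cdots+k_n$. The corresponding multiple zeta value (MZV) is
\[
\zeta(\bk)=\sum_{0<m_1<\cdots<m_n}\frac1{m_1^{k_1}\cdots m_n^{k_n}}.
\]
The basic problem about these numbers is to find all $\Q$-linear relations among them. One expects that there are no relations between different weights, and Zagier \cite{Za} conjectured a formula for the dimension in each weight. His formula is known to be an upper bound \cite{DG,Te}, and all the relations of motivic origin are now known explicitly \cite{Br,Hi}. What is missing is a proof that the real numbers $\zeta(\bk)$ satisfy no further relations.

Igarashi \cite{Ig} embedded the MZV's in the family
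\[
Z(\bk;\alpha,\beta)=\sum_{0\le m_1<\cdots<m_n}\frac{(\alpha)_{m_1}}{m_1!}\frac{m_n!}{(\alpha)_{m_n+1}}
\frac{m_n+\beta}{(m_1+\beta)^{k_1}\cdots(m_n+\beta)^{k_n}},
\]
where $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$. The series converges absolutely and is holomorphic for $\re\alpha>0$, $\re\beta>0$ \cite[Proposition 2.1]{Ig}. Write $Z(\bk;\alpha)=Z(\bk;\alpha,\alpha)$. Then $Z(\bk;1)=\zeta(\bk)$, and $Z(k;\alpha)$ is the Hurwitz zeta value $\zeta(k;\alpha)$. Igarashi proved the duality
\begin{equation}\label{eq:dual}
Z(\bk;\alpha,\beta)=Z(\bk';\beta,\alpha),
\end{equation}
where $\bk'$ is the dual index, and deduced that the $Z(\bk;\alpha)$ satisfy Ohno's relation \cite{Oh}.

The linear relations that hold identically in $\alpha$ were later found by Hirose, Murahara and Onozuka. To state their result, let $\mathfrak h=\Q\langle x,y\rangle$, and identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_n-1}$. The admissible indices then form a basis of $y\mathfrak hx$. Let $*$ be the harmonic product and let $\varphi$ be the automorphism of $\mathfrak h$ with $\varphi(x)=x+y$, $\varphi(y)=-y$. The linear part of Kawashima's relation \cite{Ka} is the graded subspace
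\[
\mathcal K=\mathrm{span}_\Q\{\varphi(u_1*u_2)x: u_1,u_2\in y\mathfrak h\}\subset y\mathfrak hx .
\]

\begin{thmA}[\cite{HMO}]
A finite sum $\sum c_\bk Z(\bk;\alpha)$ with $c_\bk\in\Q$ vanishes for all $\alpha$ with $\re\alpha>0$ if and only if $\sum c_\bk\bk\in\mathcal K$.
\end{thmA}

Theorem A concerns functions. The counterpart of the problem for MZV's is to find the relations among the \emph{numbers} $Z(\bk;\alpha)$ at a fixed rational $\alpha$, and here Theorem A gives no information. Even for Hurwitz zeta values, which are the subject of the Chowla--Milnor conjecture (see \cite{GMR}), the results in the literature are partial. For example, Li \cite{Li} recently showed that, for fixed $k$ and large $q$, more than $\phi(q)/(20\log q)$ of the numbers $\zeta(k;a/q)-(-1)^k\zeta(k;1-a/q)$ are irrational, where $\phi$ is Euler's function.

In this paper we solve the problem in bounded weight for all rational $\alpha$ outside a very thin set. In the next two theorems we fix an integer $w\ge2$ and a $\Q$-subspace $W\subset\C$ of finite dimension $D\ge1$. The main case is $W=\Q$. For $H\ge2$ we put
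\[
t=2^{w-1}D,\qquad \mathcal E(H)=(105\,w\,t^2\log H)^t .
\]
For comparison, there are about $3H^2/\pi^2$ rational numbers in $(0,1]$ of denominator at most $H$.

\begin{theorem}\label{thm:1}
With at most $\mathcal E(H)$ exceptions, every rational number $\alpha\in(0,1]$ of denominator at most $H$ has the following property. Let $c_0,c_\bk\in W$, where $\bk$ runs over the admissible indices of weight at most $w$. Then
\[
c_0+\sum_\bk c_\bk Z(\bk;\alpha)=0
\]
holds if and only if $c_0=0$ and $\sum_\bk c_\bk\otimes\bk\in W\otimes\mathcal K$.
\end{theorem}

Let $\mathfrak Z_l(\alpha)\subset\mathbb R$ be the $\Q$-span of the $Z(\bk;\alpha)$ of weight $l$. The codimension of $\mathcal K$ was computed in \cite[Corollary 6.5]{Ka}. Taking $W=\Q$, we see that for every non-exceptional $\alpha$ the sum $\Q+\mathfrak Z_2(\alpha)+\cdots+\mathfrak Z_w(\alpha)$ is direct, and
\[
\dim_\Q\mathfrak Z_l(\alpha)=\frac1{l-1}\sum_{d\mid l-1}\mu\Bigl(\frac{l-1}d\Bigr)2^d\qquad(3\le l\le w),
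\]
where $\mu$ is the M\"obius function. These are the analogues of the two conjectures on MZV's recalled above.

When the two parameters are distinct, the answer is different.

\begin{theorem}\label{thm:2}
Let $\delta$ be a rational number with $0<|\delta|<1$. Consider the pairs of rational numbers $\alpha,\beta\in(0,1]$ of denominator at most $H$ with $\beta-\alpha=\delta$. With at most $\mathcal E(H)$ exceptions, each such pair has the following property. For every $l\le w$, the $2^{l-2}$ numbers $Z(\bk;\alpha,\beta)$ of weight $l$ satisfy no non-trivial linear relation with coefficients in $W$.
\end{theorem}

In particular, for all but $2q\,\mathcal E(q)$ of the pairs $(\alpha,\beta)=(a/q,b/q)$ with $1\le a,b\le q$ and $a\ne b$, the duality (\ref{eq:dual}) generates all linear relations among the numbers $Z(\bk;\alpha,\beta)$ and $Z(\bk;\beta,\alpha)$ of a given weight $l\le w$.

These theorems do not settle the conjectures on MZV's themselves. The point $\alpha=1$ is exceptional as soon as $w\ge4$, because $\zeta(4)=4\zeta(1,3)$ does not extend to all $\alpha$ \cite[Remark 2.10]{Ig}. Moreover, the proof counts the exceptions but does not locate them.

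The method is as follows. The series satisfy a unipotent difference equation with rational coefficients. Hence a relation at $\alpha$ produces a relation at each point $\alpha+j$, of logarithmic height $O(j\log H)$. For large $j$, the unknown height of the original relation becomes negligible. We regard these relations as rational points on an analytic hypersurface and estimate an interpolation determinant, in the manner of Bombieri and Pila \cite{BP} and Laurent \cite{La}. The determinant is shown to be non-zero by an argument modelled on Shidlovskii's lemma \cite{Sh}.

The paper is organized as follows. In Section 2 we derive the difference equation (Proposition \ref{prop:diff}), bound the number of exceptional points of any system of this kind (Proposition \ref{prop:count}), and prove Theorem \ref{thm:1}. We then compare the values with MZV's (Corollary \ref{cor:mzv}). In Section 3 we prove Theorem \ref{thm:2} and treat polynomial relations (Corollary \ref{cor:poly}).

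\section{Proof of Theorem \ref{thm:1} and independence from MZV's}
We begin with the difference equation. In the ring of non-commutative power series in $x$ and $y$, put
\[
\cZ(\alpha,\beta)=\sum_{\bk}Z(\bk;\alpha,\beta)\,x^{k_1-1}y\cdots x^{k_{n-1}-1}y\,x^{k_n-2}.
\]
The admissible indices of weight $l$ correspond here to all the words of length $l-2$.

\begin{proposition}\label{prop:diff}
Let $\alpha,\beta>0$, and put $a=\beta-x$, $b=\alpha-y$. Then
\begin{equation}\label{eq:diff}
\cZ(\alpha,\beta)=a^{-1}b^{-1}+a^{-1}b\,\cZ(\alpha+1,\beta+1)\,ab^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $a_m=a+m$, $c_m=(\alpha)_m/m!$ and $d_m=(m+\alpha)c_m=(m+1)c_{m+1}$. Summing over $k_1,\ldots,k_n$ gives
\[
\cZ(\alpha,\beta)=\sum_{m\ge0}\frac{F_ma_m^{-1}}{d_m},\qquad\text{where}\quad F_m=c_m+\sum_{l<m}F_la_l^{-1}y .
\]
Let $F'_m$ be the corresponding series for $(\alpha+1,\beta+1)$, and let $F'_{-1}=0$. Then
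\[
F'_m-F'_{m-1}=c_m+F'_{m-1}a_m^{-1}y\qquad(m\ge0).
\]
We claim that $aF_m=c_ma_m-bF'_{m-1}$. This is clear for $m=0$. If it holds for $m$, then on passing to $m+1$ both sides increase by
\[
(c_{m+1}-c_m)a+c_my-bF'_{m-1}a_m^{-1}y ,
\]
so the claim follows.

Put $G_m=F'_m/d_m$, $U_m=F'_{m-1}a_m^{-1}/d_m$ and $V_m=(\alpha/m)U_m$, with $G_{-1}=V_0=0$. Then $\sum_mV_m=\cZ(\alpha+1,\beta+1)$. Since $d_m/d_{m-1}=1+\alpha/m$, the recursion for $F'_m$ gives
\[
G_m-G_{m-1}+V_ma=\frac1{m+\alpha}-U_mb .
\]
Combining this with the claim, we obtain
\[
\frac{F_ma_m^{-1}}{d_m}=a^{-1}\Bigl(\frac1{m+\alpha}-bU_m\Bigr)=a^{-1}b\,(G_m-G_{m-1}+V_ma)\,b^{-1}.
\]
Summing over $m$ shows that $G=\lim G_m$ exists coefficientwise, and reduces (\ref{eq:diff}) to the equality $G=b^{-1}$. The sequence $d_m$ increases to infinity, and
\[
\frac{F'_m-F'_{m-1}}{d_m-d_{m-1}}=\frac{1+G_{m-1}\,ma_m^{-1}y}{\alpha}\longrightarrow\frac{1+Gy}\alpha .
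\]
By the Stolz--Ces\`aro theorem, $\alpha G=1+Gy$, that is, $G=b^{-1}$.
\end{proof}

Fix a real number $\delta$. We say that a square matrix $A(z)$ of rational functions is \emph{of type $\delta$} if it is upper triangular with diagonal entries $1$, has poles at most at $0$ and $-\delta$, and satisfies $A(\infty)=I$. A \emph{convergent solution} for $A$ is a column vector $v(z)$, holomorphic for $\re z>\max(0,-\delta)$, such that
\[
v(z)=A(z)v(z+1)
\]
and such that $v(z)$ tends to a limit $v_\infty$, uniformly as $\re z\to\infty$. We write $\cG$ for the group generated by the matrices $A(c)$ with $c\in\Q\setminus\{0,-\delta\}$.

Our example is the following. Let $v^{(\delta)}(z)$ be the vector whose entries are the $Z(\bk;z,z+\delta)$ of weight at most $w$, in order of decreasing weight, followed by the constant $1$, to which we assign weight $0$. It has $2^{w-1}$ entries. The last term of (\ref{eq:diff}) equals
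\[
(1-x/\beta)^{-1}(1-y/\alpha)\,\cZ(\alpha+1,\beta+1)\,(1-x/\beta)(1-y/\alpha)^{-1}.
\]
Hence $v^{(\delta)}(z)=A^{(\delta)}(z)v^{(\delta)}(z+1)$ for a matrix $A^{(\delta)}$ of type $\delta$ with the following property:
\begin{itemize}
\item[$(*)$] the entry in a row of weight $l$ and a column of weight $l'<l$ is a homogeneous polynomial of degree $l-l'$ in $1/z$ and $1/(z+\delta)$, with integer coefficients independent of $\delta$, and the diagonal blocks are identity matrices.
\end{itemize}
Since $(\alpha)_{m_1}/(\alpha)_{m_n+1}=\prod_{m_1\le m\le m_n}(m+\alpha)^{-1}$, we have $|Z(\bk;\alpha,\beta)|\le Z(\bk;\re\alpha,\re\beta)$. By dominated convergence this tends to $0$ as $\re\alpha,\re\beta\to\infty$. Thus $v^{(\delta)}$ is a convergent solution, with limit $e_0={}^{\mathrm T}(0,\ldots,0,1)$.

We need four lemmas.

\begin{lemma}\label{lem:span}
Let $v$ be a convergent solution for a matrix $A$ of type $\delta$. Then $v(z)$ lies in the $\C$-span of $\cG v_\infty$ for all $z$. This space is already spanned by the vectors $A(c_1)\cdots A(c_r)v_\infty$ with $r\ge0$ and $c_i\in\Q\setminus\{0,-\delta\}$.
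\end{lemma}

\begin{proof}
The span $V$ of the latter vectors is stable under each $A(c)$. Having finite dimension, it is stable under $\cG$. It is also stable under $A(z)$ for all complex $z\ne0,-\delta$, because the entries are rational functions. Modulo $V$, the vector $v$ solves a unipotent triangular system and tends to $0$. If it were not identically zero modulo $V$, its last non-zero coordinate would be periodic and would tend to $0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:const}
Let $|\delta|<1$, and let $B(z)$ be an $s\times s$ matrix of type $\delta$ over $\Q(z)$. Every $\Q(z)$-subspace $U\subset\Q(z)^s$ that is stable under $F(z)\mapsto B(z)F(z+1)$ has a basis in $\Q^s$.
\end{lemma}

\begin{proof}
Exterior powers of $B$ are again of type $\delta$. Using Pl\"ucker coordinates, we may therefore assume that $U$ is spanned by one vector $u(z)$. Normalize its last non-zero coordinate to be $1$. Then $u(z)=B(z)u(z+1)$.

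Suppose that $u$ has a pole. Let $z_1$ and $z_2$ be the leftmost and rightmost poles in its class modulo $\Z$. Then $B$ has a pole at $z_2$, and $B^{-1}$ has a pole at $z_1-1$. These two points lie in $\{0,-\delta\}$ and differ by a non-zero integer, contrary to $|\delta|<1$. So $u$ is a polynomial, say of degree $d$ with leading coefficient $u_d$. Comparing the terms of order $z^{d-1}$ at infinity gives $-du_d=B_1u_d$, where $B_1=\lim_{z\to\infty}z(B(z)-I)$. As $B_1$ is nilpotent, $d=0$.
\end{proof}

The next lemma is a weak form of Macaulay's bound for Hilbert functions.

\begin{lemma}\label{lem:hilb}
Let $R=\bigoplus_ER_E$ be the quotient of $\Q[P_1,\ldots,P_t]$ by a homogeneous ideal. Then, for $E\ge1$,
\[
\dim R_E-\dim R_{E-1}\le\frac tE\dim R_E .
\]
\end{lemma}

\begin{proof}
Fix a monomial order. The monomials outside the initial ideal form a basis of $R$, and this set is closed under taking divisors. For a basis monomial $M$ of degree $E$ and a variable $P_i$ dividing $M$, count the pair $(M,i)$ with multiplicity $\deg_{P_i}M$. The total is $E\dim R_E$. For a fixed basis monomial $M'$ of degree $E-1$, the pairs with $M=M'P_i$ contribute at most $\sum_i(\deg_{P_i}M'+1)=E-1+t$. Hence $E\dim R_E\le(E-1+t)\dim R_{E-1}$, which implies the assertion.
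\end{proof}

\begin{lemma}\label{lem:arith}
Let $q\ge1$ and $a$ be integers.
\begin{itemize}
\item[\rm(i)] For $i\ge0$, the number $q^{2i}\binom{a/q}{i}$ is an integer.
\item[\rm(ii)] If $0<a\le q$, then $\mathrm{lcm}(a,a+q,\ldots,a+(n-1)q)\le(3q^2)^n$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\binom{a/q}i$ is $p$-integral for primes $p\nmid q$, and every prime divides $i!$ at most $i$ times. This proves (i).

For the same reason, the product of the $n$ numbers in (ii) is divisible by the part of $n!$ that is prime to $q$, which is at least $n!/q^n$. The product itself is at most $q^nn!$. So the primes greater than $n$ contribute at most $q^{2n}$ to the least common multiple. By the prime number theorem, the remaining primes contribute at most $(qn)^{\pi(n)}=\exp(n+o(n))$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:count}
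Let $\delta\in\Q$ with $|\delta|<1$, and let $t\ge2$ and $e\ge1$ be integers. Let $A(z)$ be a $t\times t$ matrix of type $\delta$ over $\Q(z)$ whose poles have order at most $e$, and let $v$ be a convergent solution for $A$. For $H\ge2$, let $X$ be the set of rational numbers $\alpha$ such that
\begin{itemize}
\item[\rm(a)] $\alpha$ and $\alpha+\delta$ lie in $(0,1]$ and have denominator at most $H$;
\item[\rm(b)] there is a row vector $p_\alpha\in\Q^t$ with $p_\alpha v(\alpha)=0$ and with $p_\alpha gv_\infty\ne0$ for some $g\in\cG$.
\end{itemize}
Then $|X|\le(105\,e\,t^2\log H)^t$.
\end{proposition}

\begin{proof}
Put $E=\lceil104\,e\,t^2\log H\rceil$, so that $E+1\le105\,e\,t^2\log H$. We assume that $|X|>(E+1)^t$ and derive a contradiction. We may take $p_\alpha\in\Z^t$. For $j\ge0$ put
\[
p_{\alpha,j}=p_\alpha A(\alpha)A(\alpha+1)\cdots A(\alpha+j-1)\in p_\alpha\cG .
\]
By the difference equation,
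\begin{equation}\label{eq:rel}
p_{\alpha,j}\,v(\alpha+j)=0 .
\end{equation}

\emph{Step 1: choice of a graded ring.} Let $P=(P_1,\ldots,P_t)$ be a row of variables. For $Y\subset X$, let $R(Y)$ be the quotient of $\Q[P]$ by the ideal generated by the forms that vanish on $\bigcup_{\alpha\in Y}p_\alpha\cG$. Choose a non-empty subset $Y$ for which
\[
\rho=\frac{|Y|}{\dim R(Y)_E}
\]
is maximal. Since $\dim R(X)_E\le(E+1)^{t-1}$, we have $\rho>E$. Write $R=R(Y)$ and $s=\dim R_E$, and choose monomials $M_1,\ldots,M_s$ that form a basis of $R_E$.

All these data are now fixed. Let $n$ be an integer tending to infinity, and put $N=En$ and $m=sN$. We consider the matrix
\begin{equation}\label{eq:matrix}
\left(\binom{\alpha+j}{i}M_\lambda(p_{\alpha,j})\right).
\end{equation}
Its rows are indexed by $\alpha\in Y$ and $n\le j<2n$. Its $m$ columns are indexed by $0\le i<N$ and $1\le\lambda\le s$.

\emph{Step 2: the matrix has rank $m$ for large $n$.} Otherwise there is a non-zero $F(z,P)\in R_E\otimes\Q[z]$, of degree less than $N$ in $z$, such that $F(\alpha+j,p_{\alpha,j})=0$ for all rows $(\alpha,j)$. Define an operator on $R_E\otimes\Q(z)$ by
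\[
(\sigma F)(z,P)=F(z+1,PA(z)).
\]
This is well defined because the ideal defining $R$ is stable under every $A(c)$. In a suitable basis of $R_E$, the operator $\sigma$ has the form $F(z)\mapsto B(z)F(z+1)$ with $B$ of type $\delta$.

Let $U$ be the $\Q(z)$-span of $F,\sigma F,\sigma^2F,\ldots$, and let $r\ge1$ be its dimension. Then $F,\ldots,\sigma^{r-1}F$ is a basis of $U$. By Lemma \ref{lem:const}, $U=U_0\otimes\Q(z)$ for a subspace $U_0\subset R_E$, and $U_0$ is stable under $\cG$. Let $\Omega(z)$ be the determinant of $F,\ldots,\sigma^{r-1}F$ with respect to a basis of $U_0$. This is a non-zero rational function, and it is $O(z^{rN})$ at infinity. Its poles lie among the points $-i$ and $-\delta-i$ with $0\le i<s$, and their orders are bounded independently of $n$. Hence $\Omega$ has at most $rN+O(1)$ zeros.

Let $Y'$ be the set of $\alpha\in Y$ such that all elements of $U_0$ vanish on $p_\alpha\cG$. Then $\dim R(Y')_E\le s-r$. By the choice of $Y$ we have $|Y'|\le\rho(s-r)$, and so $|Y\setminus Y'|\ge\rho r$.

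Let $\alpha\in Y\setminus Y'$ and $n\le j\le2n-r$. Since $U_0$ is stable under $\cG$, evaluation at $p_{\alpha,j}$ is a non-zero linear form on $U_0$. On the other hand,
\[
(\sigma^iF)(\alpha+j,p_{\alpha,j})=F(\alpha+j+i,p_{\alpha,j+i})=0\qquad(0\le i<r).
\]
Therefore $\Omega(\alpha+j)=0$. The points $\alpha+j$ are distinct, so
\[
\rho r(n-r+1)\le rEn+O(1).
\]
As $\rho>E$ and $r\le s$, this fails for large $n$. Thus the matrix (\ref{eq:matrix}) has a non-zero minor $\Delta$ of order $m$.

\emph{Step 3: a lower bound for $|\Delta|$.} For $\alpha\in Y$, let $\Lambda$ be the least common multiple of the numerators of $\alpha+l$ and $\alpha+\delta+l$ for $0\le l<2n$. By Lemma \ref{lem:arith} (ii), $\Lambda\le(3H^2)^{4n}\le H^{16n}$ for large $n$. The entries of $A(z)-I$ are $\Q$-linear combinations of $z^{-i}$ and $(z+\delta)^{-i}$ with $1\le i\le e$. So there is a positive integer $d$, independent of $n$, such that all the matrices $d\Lambda^e(A(\alpha+l)-I)$ are integral. A product of $t$ strictly upper triangular matrices is zero, and hence $(d\Lambda^e)^{t-1}p_{\alpha,j}\in\Z^t$.

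Together with Lemma \ref{lem:arith} (i), this shows that each row of (\ref{eq:matrix}) becomes integral after multiplication by a positive integer not exceeding $H^{2N}(d\Lambda^e)^{(t-1)E}$. For large $n$ this is at most $H^{16etN}$. Therefore
\begin{equation}\label{eq:lower}
\frac1m\log|\Delta|\ge-16\,e\,t\,N\log H .
\end{equation}

\emph{Step 4: an upper bound for $|\Delta|$.} We first show that multiplication by the linear form $Pv_\infty$ is injective on $R_{E-1}\otimes\C$. The Zariski closure $\overline\cG$ of $\cG$ is a unipotent group in characteristic zero, so it is irreducible. By (b), the regular function $g\mapsto p_\alpha gv_\infty$ on $\overline\cG$ is not zero. Hence, if $Q(P)\cdot Pv_\infty$ vanishes on $p_\alpha\cG$, then so does $Q(P)$. The orbits consist of rational points, so a complex form that vanishes on all of them is zero in $R\otimes\C$. This proves the injectivity.

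By Lemma \ref{lem:hilb}, the image of this multiplication has codimension $s'\le ts/E$ in $R_E\otimes\C$. Let $Q_1,\ldots,Q_{s'}$ be a basis of a complement. Since $v(z)\to v_\infty$, these forms also span a complement of $Pv(z)\cdot(R_{E-1}\otimes\C)$ when $\re z$ is large. By Cramer's rule,
\[
M_\lambda(P)\equiv\sum_{\nu=1}^{s'}f_{\lambda\nu}(z)Q_\nu(P)\pmod{Pv(z)},
\]
where the $f_{\lambda\nu}$ are holomorphic and bounded in some right half-plane. By (\ref{eq:rel}), the entries of (\ref{eq:matrix}) are equal to
\[
\sum_{\nu=1}^{s'}Q_\nu(p_{\alpha,j})\left.\binom zi f_{\lambda\nu}(z)\right|_{z=\alpha+j}.
\]
In particular $s'\ge1$, because $\Delta\ne0$.

On the disc $|z-3n/2|\le n$ we have $|\binom zi|\le2^{3n+N}\le16^N$. Expand $\binom zif_{\lambda\nu}(z)$ in powers of $(z-3n/2)/n$, and note that $|\alpha+j-3n/2|\le n/2$. Note also that $p_{\alpha,j}=O(n^{c})$ for some constant $c$, since $A(z)=I+O(1/z)$. By Cauchy's estimate, each row of (\ref{eq:matrix}) has the form
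\[
\sum_{\nu=1}^{s'}\sum_{h\ge0}\gamma_{\nu h}\,\mathbf f_{\nu h},\qquad|\gamma_{\nu h}|\le n^{O(1)}2^{-h},
\]
where the vectors $\mathbf f_{\nu h}\in\C^m$ do not depend on the row and have entries $O(16^N)$.

Expand $\Delta$ by multilinearity in the rows. A term can be non-zero only if the pairs $(\nu_1,h_1),\ldots,(\nu_m,h_m)$ chosen in the $m$ rows are distinct. In that case each value of $h$ occurs at most $s'$ times, so that $\sum h_i\ge m^2/(2s')-m$. Since $\sum_h2^{-h/2}\le4$, we get
\[
|\Delta|\le m!\,\bigl(n^{O(1)}16^N\bigr)^m(4s')^m\,2^{-m^2/(4s')+m/2}.
\]
Using $m/s'\ge NE/t$, we conclude that
\begin{equation}\label{eq:upper}
\frac1m\log|\Delta|\le N\log16-\frac{NE\log2}{4t}+o(N).
\end{equation}

Finally we compare (\ref{eq:lower}) with (\ref{eq:upper}) and let $n\to\infty$. This gives
\[
\frac{E\log2}{4t}\le\log16+16\,e\,t\log H\le18\,e\,t\log H .
\]
Since $104\log2>72$, this contradicts the choice of $E$.
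\end{proof}

We now apply the proposition to the parametrized series. For $\delta\in\mathbb R$, let $\mathcal N_\delta$ be the space of rational row vectors $p$ such that
\begin{equation}\label{eq:null}
p\,A^{(\delta)}(c_1)\cdots A^{(\delta)}(c_r)\,e_0=0\qquad(r\ge0,\ c_i\in\Q\setminus\{0,-\delta\}).
\end{equation}
By Lemma \ref{lem:span}, every $p\in\mathcal N_\delta$ satisfies $p\,v^{(\delta)}(z)=0$ identically in $z$.

\begin{proposition}\label{prop:lift}
Let $\delta\in\Q$ with $|\delta|<1$. For all but at most $\mathcal E(H)$ of the rational numbers $\alpha$ satisfying {\rm(a)}, every row vector $c$ with entries in $W$ and $c\,v^{(\delta)}(\alpha)=0$ lies in $W\otimes\mathcal N_\delta$.
\end{proposition}

\begin{proof}
Let $\xi_1,\ldots,\xi_D$ be a basis of $W$. Apply Proposition \ref{prop:count} to the direct sum of $D$ copies of $A^{(\delta)}$, with the solution formed by $\xi_1v^{(\delta)},\ldots,\xi_Dv^{(\delta)}$. Here $t=2^{w-1}D$, and $e=w$ by $(*)$. Let $\alpha\notin X$, and write $c=\sum_i\xi_ip_i$ with rational vectors $p_i$. Then
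\[
\sum_i\xi_i\,p_iA^{(\delta)}(c_1)\cdots A^{(\delta)}(c_r)e_0=0
\]
for all $c_1,\ldots,c_r$ as in (\ref{eq:null}). The coefficient of each $\xi_i$ is rational, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The ``if'' part follows from Theorem A. For the converse we take $\delta=0$ in Proposition \ref{prop:lift}. It remains to show that every $p\in\mathcal N_0$ has constant term $0$ and lies in $\mathcal K$.

By $(*)$, the entries of weight $l$ of $A^{(0)}(c_1)\cdots A^{(0)}(c_r)e_0$ are homogeneous of degree $-l$ in $c_1,\ldots,c_r$. Scaling the $c_i$, we see that each homogeneous component of $p$ lies in $\mathcal N_0$, and so gives an identity in $z$. The component of weight $0$ is therefore zero, and the others lie in $\mathcal K$ by Theorem A.
\end{proof}

\begin{corollary}\label{cor:mzv}
Let $W$ be the $\Q$-span of $1$ and the MZV's of weight at most $w$. For all but $\mathcal E(H)$ of the rational numbers $\alpha\in(0,1]$ of denominator at most $H$, no non-zero $\Q$-linear combination of the $Z(\bk;\alpha)$ of weight at most $w$ is a quotient of two elements of $W$. In particular, all these numbers $Z(\bk;\alpha)$ are irrational.
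\end{corollary}

\begin{proof}
If such a combination $\theta$ satisfies $c_0+c_1\theta=0$ with $c_0,c_1\in W$ and $c_1\ne0$, then $c_0=0$ by Theorem \ref{thm:1}, and so $\theta=0$. The last assertion follows because $Z(\bk;\alpha)>0$.
\end{proof}

\begin{remark}
The restriction to $(0,1]$ is harmless. The vector $v^{(0)}(\alpha+j)$ is obtained from $v^{(0)}(\alpha)$ by an element of $\cG$, and $\mathcal N_0$ is stable under $\cG$. So if $\alpha$ lies outside the exceptional set of Proposition \ref{prop:lift}, the conclusion of Theorem \ref{thm:1} holds at $\alpha+j$ for every integer $j\ge0$.
\end{remark}

\section{Proof of Theorem \ref{thm:2} and polynomial relations}
We first show that the series of a fixed weight are independent as functions of two variables.

\begin{lemma}\label{lem:two}
Let $l\ge2$, and suppose that $\sum_\bk c_\bk Z(\bk;\alpha,\beta)=0$ for all $\alpha,\beta>0$, where $\bk$ runs over the admissible indices of weight $l$ and $c_\bk\in\C$. Then all $c_\bk$ are zero.
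\end{lemma}

\begin{proof}
Let $\beta$ tend to $0$ from above. In the series for $Z(\bk;\alpha,\beta)$, the sum of the terms with $m_1\ge1$ remains bounded. The terms with $m_1=0$ give $\beta^{l-1}Z(l;\alpha,\beta)\to1/\alpha$ and, for $n\ge2$,
\[
\beta^{k_1}Z(\bk;\alpha,\beta)\longrightarrow\int_0^1\mathrm{Li}_{k_2,\ldots,k_{n-1},k_n-1}(u)\,(1-u)^{\alpha-1}\,du .
\]
Here
\[
\mathrm{Li}_{l_1,\ldots,l_r}(u)=\sum_{0<m_1<\cdots<m_r}\frac{u^{m_r}}{m_1^{l_1}\cdots m_r^{l_r}},
\]
and we have used $m!/(\alpha)_{m+1}=\int_0^1u^m(1-u)^{\alpha-1}du$. Since $k_1\le l-2$ when $n\ge2$, the coefficient of the index $(l)$ is zero.

Suppose that some other coefficient is non-zero, and let $\kappa$ be the largest first entry of an index $\bk$ with $c_\bk\ne0$. Multiply the relation by $\beta^\kappa$ and let $\beta\to0$. We find that the integrable function
\[
\sum_{k_1=\kappa}c_\bk\,\mathrm{Li}_{k_2,\ldots,k_{n-1},k_n-1}(u)
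\]
is orthogonal to all polynomials on $(0,1)$, and so it vanishes. This contradicts the linear independence of multiple polylogarithms with distinct indices \cite{MPH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:lift}, it is enough to show that a vector $p\in\mathcal N_\delta$ supported in a single weight $l$ is zero. By $(*)$, for each $r$ the expression
\[
p\,A^{(\eta)}(c_1)\cdots A^{(\eta)}(c_r)\,e_0
\]
is a homogeneous rational function of degree $-l$ in $(c_1,\ldots,c_r,\eta)$. It vanishes on the hyperplane $\eta=\delta$. Since $\delta\ne0$, homogeneity shows that it vanishes identically. Thus $p\in\mathcal N_\eta$ for every real $\eta$. By Lemma \ref{lem:span}, the relation given by $p$ holds for all $\alpha,\beta>0$. Lemma \ref{lem:two} now gives $p=0$.
\end{proof}

\begin{remark}
In contrast with Theorem \ref{thm:1}, different weights are not independent when $\alpha\ne\beta$. Igarashi's sum formula \cite[Remark 2.4]{Ig} and partial fractions give
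\[
Z(3;\alpha,\beta)-Z(1,2;\alpha,\beta)=(\alpha-\beta)\bigl(Z(1,3;\alpha,\beta)+Z(2,2;\alpha,\beta)\bigr).
\]
By Proposition \ref{prop:lift}, the relations of mixed weight at a non-exceptional pair are exactly those described by (\ref{eq:null}).
\end{remark}

The same argument applies to relations of any bounded degree.

\begin{corollary}\label{cor:poly}
Let $d\ge1$, put $T=2^{d(w-1)}D$, and let $\delta\in\Q$ with $|\delta|<1$. For all but at most $(105\,d\,w\,T^2\log H)^T$ of the rational numbers $\alpha$ satisfying {\rm(a)}, the following holds. If a polynomial of degree at most $d$ with coefficients in $W$ vanishes at the numbers $Z(\bk;\alpha,\alpha+\delta)$ of weight at most $w$, then it vanishes at the functions $Z(\bk;z,z+\delta)$.
\end{corollary}

\begin{proof}
The $d$-th tensor power of $A^{(\delta)}$ is of type $\delta$ and has poles of order at most $dw$. The $d$-th tensor power of $v^{(\delta)}$ is a convergent solution for it, and its entries include all monomials of degree at most $d$ in the $Z(\bk;z,z+\delta)$. Take $D$ copies as in the proof of Proposition \ref{prop:lift}, and apply Proposition \ref{prop:count} and Lemma \ref{lem:span}.
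\end{proof}

\end{document}
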